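\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathbf{Vol}}
\newcommand{\Cen}{\mathbf{Cen}}
\newcommand{\MV}{\mathbf{MaxVol}}
\newcommand{\LV}{\mathbf{LazyVol}}

\title{The sharp efficiency of centroid alignment:\\
a proof with one ball and $n$ simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent\footnotesize
\emph{2020 Mathematics Subject Classification.} 52A40, 52A20, 52A38.\\
\emph{Key words and phrases.} convex body, centroid, maximum overlap,
Minkowski--Radon inequality, difference body.\par}

\begin{abstract}
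Translate finitely many convex bodies in $\R^n$, $n>1$, so that their
centroids coincide.  Feldman proved that their intersection then has more
than $\left(\tfrac{2}{n+1}\right)^n$ times the largest volume obtainable by
translations, and that no larger constant will do.  We give a short proof of
the whole theorem.  Strictness comes from a single ball touching the boundary
of an optimal intersection from inside, and requires no analysis of equality
cases.  Sharpness comes from $n$ explicit simplices, which also show that the
constant is sharp for families of any fixed size $m\ge n$.
\end{abstract}

\section{Introduction}

Fix $n>1$.  A {\em convex body} is a compact convex subset of $\R^n$ with
non-empty interior, and a {\em ball} is a closed Euclidean ball of positive
radius.  We study the following problem, in the notation of Feldman
\cite{feldman}.

\medskip\noindent
{\bf Given}: convex bodies $C_1,\ldots,C_m$, $m\ge1$, forming a family
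$\mathcal{C}$.

\medskip\noindent
{\bf Goal}: Translate them so that the volume they all share is as large as
possible.

\medskip

Let $\MV(\mathcal{C})$ be this largest volume; it exists and is positive by
Lemma~\ref{lem:attain}.  The {\em lazy strategy} moves every centroid
$\Cen(C_i)$ to the origin, and obtains
\[
L(\mathcal{C}):=\bigcap_i\bigl(C_i-\Cen(C_i)\bigr),
\qquad \LV(\mathcal{C}):=\Vol\bigl(L(\mathcal{C})\bigr).
\]
Its {\em efficiency} on $\mathcal{C}$ is $\LV(\mathcal{C})/\MV(\mathcal{C})$.
Our purpose is a simpler proof of the main theorem of \cite{feldman}.

\begin{theorem}[Feldman]\label{thm:main}
Every finite non-empty family $\mathcal{C}$ of convex bodies in $\R^n$, $n>1$,
satisfies
\[
\LV(\mathcal{C})\;>\;\left(\frac{2}{n+1}\right)^{n}\MV(\mathcal{C}).
\]
The efficiency has infimum $\left(\tfrac{2}{n+1}\right)^n$ over all such
families, and no family attains this value.
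\end{theorem}

The problem goes back to de Berg, Cheong, Devillers, van Kreveld and Teillaud
\cite{deberg}.  For two convex polygons they bounded the efficiency below by
$9/25$, and gave examples where it approaches $4/9$.  Theorem~\ref{thm:main}
shows that $4/9$ is the right constant.

Feldman's argument starts from an optimal intersection $I$.  The centroid
inequality of Minkowski and Radon puts $\frac{1}{n+1}(I-I)$ inside
$L(\mathcal{C})$, and the Brunn--Minkowski inequality then gives the
non-strict bound.  We keep this step, and replace the two longer parts of his
proof.  For strictness he uses the equality cases of both inequalities,
together with a lemma that a body can be a cone in only finitely many
directions.  For sharpness he uses circular cones indexed by increasingly fine
nets on the sphere.

In place of the equality cases and the lemma on cones we use the second
assertion below.  The first assertion is the Minkowski--Radon inequality.

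\begin{lemma}[Centroid inequality, with strictness]\label{lem:ball}
Let $K\subset\R^n$, $n>1$, be a convex body, and let $x,y\in K$.  Then
\[
\frac{x-y}{n+1}\;\in\;K-\Cen(K).
\]
If $y$ belongs to a ball contained in $K$, possibly as a boundary point of
that ball, then $\frac{x-y}{n+1}$ is an interior point of $K-\Cen(K)$.
\end{lemma}

The extra hypothesis passes from a body to every body containing it.  One ball
inside $I$ therefore serves for all the $C_i$ at once, and exhibits a boundary
point of $\frac1{n+1}(I-I)$ in the interior of $L(\mathcal{C})$.

In place of the nets of cones we use $n$ simplices.  This gives a little more.
Let $c_{n,m}$ be the infimum of the efficiency over families of $m$ bodies in
$\R^n$.  The value of $c_{n,m}$ is obtained in \cite{feldman} for $n=2$,
$m\ge2$, and in higher dimensions only in the limit $m\to\infty$.

\begin{corollary}\label{cor:size}
For all $m\ge n>1$ we have $c_{n,m}=\left(\tfrac{2}{n+1}\right)^n$.
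\end{corollary}

Section~\ref{sec:centroid} proves Lemma~\ref{lem:ball}, and
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:size}.  Beyond elementary convexity and integration, these
proofs use only the Brunn--Minkowski inequality
\cite[Thm.~7.1.1]{schneider}, without its equality case.  Applied to $K$ and
$-K$, for a convex body $K$, it says that
\begin{equation}\label{eq:bm}
\Vol(K-K)\;\ge\;2^n\,\Vol(K).
\end{equation}
Section~\ref{sec:questions} asks about families of fewer than $n$ bodies.

\section{The centroid inequality}\label{sec:centroid}

For the classical inequality see \cite[\S34]{bonnesenfenchel} or
\cite{hammer}.  We use the standard device of fitting a homothetic copy of a
body into each of its caps.  To this we add that the small caps of a ball have
too much volume for the resulting estimate to be exact.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
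It suffices to prove the second assertion.  Indeed, that assertion applies to
every interior point $y$ of $K$, and the first follows by taking limits.

So let $y\in B\subseteq K$, where $B$ is a ball of radius $r$, and put
$c=\Cen(K)$.  Suppose that $z=c+\frac{x-y}{n+1}$ is not interior to $K$.  Then
there is a non-constant affine function $f$ with $f(z)=0$ and $f\ge0$ on $K$.
Since $f(c)$ is the mean of $f$ over $K$, it is positive, and
\[
0\;<\;f(c)\;=\;\frac{f(y)-f(x)}{n+1}\;\le\;\frac{f(y)}{n+1}.
\]
Rescale $f$ so that $f(y)=1$; then $f(c)\le\frac1{n+1}$.

For $0<t<1$ the cap $K_t:=\{p\in K: f(p)\ge t\}$ contains $ty+(1-t)K$, so
\begin{equation}\label{eq:cap}
\Vol(K_t)\;\ge\;(1-t)^n\,\Vol(K).
\end{equation}
This inequality is strict for all $t$ close enough to $1$.  To see this, put
$h=(1-t)/|\nabla f|$ and assume $h\le r$.  As $\max_B f\ge f(y)=1$, the set
$K_t$ contains a cap of $B$ of height $h$.  That cap contains a cone of height
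$h$ over an $(n-1)$-dimensional disk of radius
$\sqrt{2rh-h^2}\ge\sqrt{rh}$.  Hence $\Vol(K_t)\ge\gamma\,(1-t)^{(n+1)/2}$,
with $\gamma>0$ independent of $t$.  Since $(n+1)/2<n$, this bound exceeds the
right side of \eqref{eq:cap} for $t$ near $1$.

Integrating \eqref{eq:cap} now gives
\[
f(c)\;=\;\frac{1}{\Vol(K)}\int_K f
\;\ge\;\int_0^1\frac{\Vol(K_t)}{\Vol(K)}\,dt
\;>\;\int_0^1(1-t)^n\,dt\;=\;\frac1{n+1},
\]
a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Preliminaries}

We begin with the routine fact that an optimal arrangement exists.

\begin{lemma}\label{lem:attain}
The function $(v_1,\ldots,v_m)\mapsto\Vol\bigl(\bigcap_i(v_i+C_i)\bigr)$ has a
positive maximum.
\end{lemma}

\begin{proof}
Replacing $v_i$ by $v_i'$ changes the value by at most the volume of the
symmetric difference of $v_i+C_i$ and $v_i'+C_i$, so the function is
continuous.  A common translation moves any non-empty intersection to one
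containing the origin, so we need only maximize over the compact set
$\prod_i(-C_i)$.  The value is positive when each $-v_i$ is interior to $C_i$.
\end{proof}

\subsection{The construction}

We stretch the standard simplex along all coordinate axes but one, in each of
the $n$ possible ways.  For $n=2$ this gives two long thin triangles lying
across one another, which we recall as the idea of the planar example in
\cite{deberg}.

\begin{proposition}\label{prop:construction}
There are families of $n$ simplices in $\R^n$ whose efficiency is at most any
prescribed number greater than $\left(\tfrac{2}{n+1}\right)^n$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$, put $a=1+(n-1)\varepsilon$, and let $\mathcal{C}$ consist
of the simplices
\[
S_i:=\Bigl\{x\in[0,\infty)^n:\ x_i+\varepsilon\sum_{j\ne i}x_j\le1\Bigr\},
\qquad i=1,\ldots,n.
\]
Each contains the cube $[0,1/a]^n$, so $\MV(\mathcal{C})\ge a^{-n}$.

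The vertices of $S_i$ are $\mathbf 0$, $e_i$ and the points $e_j/\varepsilon$
for $j\ne i$, where $e_1,\ldots,e_n$ is the standard basis.  The centroid is
their average.  At the centroid, therefore, $x_i$ equals $\frac1{n+1}$ and
$x_i+\varepsilon\sum_{j\ne i}x_j$ equals $\frac n{n+1}$.  It follows that each
$x\in L(\mathcal{C})$ satisfies
\[
x_i\ge-\frac1{n+1}
\quad\text{and}\quad
x_i+\varepsilon\sum_{j\ne i}x_j\le\frac1{n+1}
\qquad\text{for all } i.
\]
Substituting the lower bounds for the $x_j$ into the second inequality gives
$x_i\le\frac a{n+1}$.  Thus
$L(\mathcal{C})\subseteq\bigl[-\frac1{n+1},\frac a{n+1}\bigr]^n$, and
\[
\frac{\LV(\mathcal{C})}{\MV(\mathcal{C})}
\;\le\;\left(\frac{a(1+a)}{n+1}\right)^{n}
\;\longrightarrow\;\left(\frac2{n+1}\right)^n
\qquad\text{as }\varepsilon\to0. \qedhere
\]
\end{proof}

\subsection{The lower bound, with strictness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
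Translating the bodies changes neither $\MV(\mathcal{C})$ nor
$L:=L(\mathcal{C})$.  By Lemma~\ref{lem:attain} we may thus assume that
$I:=\bigcap_iC_i$ is a convex body of volume $\MV(\mathcal{C})$.  Put
$J:=\frac1{n+1}(I-I)$.  The first assertion of Lemma~\ref{lem:ball}, applied
to each $C_i$, gives $J\subseteq L$.

Inflate a ball about an interior point of $I$ until it first meets
$\partial I$, at a point $y$ say.  This ball lies in $I$, hence in every
$C_i$.  Since $y\in\partial I$, some non-zero linear functional $\ell$ attains
its minimum over $I$ at $y$.  Let $x$ maximize $\ell$ over $I$.  Then
$z:=\frac{x-y}{n+1}$ maximizes $\ell$ over $J$.

By the second assertion of Lemma~\ref{lem:ball}, $z$ is interior to each of
the finitely many bodies $C_i-\Cen(C_i)$, and so to $L$.  The part of $L$
where $\ell>\ell(z)$ therefore has positive volume, and it misses $J$.  With
\eqref{eq:bm} we obtain
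\[
\LV(\mathcal{C})\;>\;\Vol(J)\;=\;\frac{\Vol(I-I)}{(n+1)^n}
\;\ge\;\left(\frac2{n+1}\right)^n\MV(\mathcal{C}).
\]
This is the strict inequality.  By Proposition~\ref{prop:construction} its
constant is the infimum of the efficiency, which is consequently not attained.
\end{proof}

Corollary~\ref{cor:size} follows as well, because adding translates of $S_1$
to the family of Proposition~\ref{prop:construction} changes neither $\LV$ nor
$\MV$.

\section{Questions}\label{sec:questions}

Feldman \cite{feldman} asks whether $c_{n,2}=\left(\tfrac2{n+1}\right)^n$ for
$n\ge3$.  A theorem of Fradelizi \cite{fradelizi}, not needed above, already
implies that this is false.  It states that if $K\subset\R^N$ is a convex body
with centroid at the origin and $E$ is a subspace of dimension $k$,
$1\le k<N$, then
\[
\Vol_k\bigl(K\cap(w+E)\bigr)\;\le\;
\left(\frac{N+1}{k+1}\right)^{k}\Vol_k(K\cap E)
\qquad\text{for all } w\in\R^N.
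\]
Take $K=C_1\times C_2\subset\R^{2n}$, with both centroids at the origin, and
let $E$ be the diagonal.  For $w=(w_1,w_2)$ the section $K\cap(w+E)$ has
volume $2^{n/2}\,\Vol\bigl((C_1-w_1)\cap(C_2-w_2)\bigr)$.  Hence
$c_{n,2}\ge\left(\tfrac{n+1}{2n+1}\right)^n$.  At $n=2$ this is the bound
$9/25$ of \cite{deberg}, and for $n\ge3$ it exceeds
$2^{-n}\ge\left(\tfrac2{n+1}\right)^n$.  So some restriction on $m$ in
Corollary~\ref{cor:size} is necessary even when $m\ge2$.

\begin{question}
What is the exact value of $c_{n,m}$ for $2\le m<n$?  In particular, what is
$c_{3,2}$?
\end{question}

\begin{thebibliography}{9}

\bibitem{deberg}
M.\ de Berg, O.\ Cheong, O.\ Devillers, M.\ van Kreveld, M.\ Teillaud,
Computing the maximum overlap of two convex polygons under translations,
{\em Theory Comput.\ Syst.}\ {\bf 31} (1998), 613--628.

\bibitem{bonnesenfenchel}
T.\ Bonnesen, W.\ Fenchel,
{\em Theorie der konvexen K\"orper},
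Springer, Berlin, 1934.

\bibitem{feldman}
D.\ V.\ Feldman,
Arranging convex bodies for maximum intersection volume: the sharp efficiency
of centroid alignment,
arXiv:2608.04516 (2026).

\bibitem{fradelizi}
M.\ Fradelizi,
Sections of convex bodies through their centroid,
{\em Arch.\ Math.}\ {\bf 69} (1997), 515--522.

\bibitem{hammer}
P.\ C.\ Hammer,
The centroid of a convex body,
{\em Proc.\ Amer.\ Math.\ Soc.}\ {\bf 2} (1951), 522--525.

\bibitem{schneider}
R.\ Schneider,
{\em Convex Bodies: The Brunn--Minkowski Theory},
second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
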